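\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Hc}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\Rg}{\mathfrak R_g}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Euclidean proof of the Penrose inequality for asymptotically hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the optimal Penrose inequality of de Lima and Gir\~ao for graphs in $\Hy^{n+1}$, $n\geq 3$, which meet a horosphere orthogonally. Deleting two coordinates of the unit normal in the hyperboloid model leaves a vector field in $\R^n$. Up to sign, its Jacobian matrix is the shape operator of the graph and its boundary value is the Euclidean normal of the horizon. The mass formula thus becomes the divergence theorem in $\R^n$.
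\end{abstract}

\section{Introduction}\label{intro}

In General Relativity, the mass of an isolated system is expected to control the size of the black holes it contains. For an asymptotically flat manifold $(M^n,g)$ with non-negative scalar curvature and an outermost minimal boundary of area $A$, this is expressed by the Penrose inequality
\begin{equation}\label{penrose}
\m_{(M,g)}\geq \frac12\left(\frac{A}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
\end{equation}
where $\omega_{n-1}=|\mathbb S^{n-1}|$. The classical proofs are due to Huisken-Ilmanen \cite{HI} (connected boundary) and Bray \cite{Br} for $n=3$, and to Bray-Lee \cite{BL} for $n\leq 7$. Lam \cite{L} noticed that Euclidean graphs admit a much easier treatment. Their scalar curvature is a divergence, a fact going back to Reilly \cite{R}, and integration reduces (\ref{penrose}) to the Minkowski (or Alexandrov-Fenchel) inequality for the boundary.

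For asymptotically hyperbolic manifolds with $R_g\geq -n(n-1)$, inequality (\ref{penrose}) is the natural bound when the boundary has mean curvature $n-1$; see \cite{Wa}. De Lima and Gir\~ao \cite[Theorem 2.3]{dLG1} obtained it for balanced graphs in $\Hy^{n+1}$ meeting a balanced horosphere orthogonally. They start from a flux formula for the Newton tensor and a Killing field. To recognize the flux at infinity as the mass, they compute the connection of a warped product, the shape operator of a graph in it, and the action of the Newton tensor. The boundary term is then evaluated by a further computation with the normals of the horospheres. Another route to mass formulae for hyperbolic graphs was found slightly earlier by Dahl-Gicquaud-Sakovich \cite{DGS}, who treat minimal boundaries (see also \cite{dLG2}). They verify a divergence identity for the scalar curvature by expanding both of its sides.

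The purpose of this note is to show that one linear projection replaces these computations. View $\Hy^{n+1}$ as the hyperboloid in $\R^n\oplus\R^{1,1}$ and let $\zeta$ be the $\R^n$-component of the unit normal of the graph. Since a linear map commutes with differentiation, the ordinary Jacobian matrix of $-\zeta$ is the shape operator, and the Gauss equation reads
$$
R_g+n(n-1)=\Div\big((\Div\zeta)\zeta-D_\zeta\zeta\big),
$$
with all derivatives Euclidean. The same projection takes the horosphere isometrically onto $\R^n$, so that along the boundary $\zeta$ is a Euclidean unit normal and the flux is the total mean curvature. We never compute the second fundamental form of the graph, and we use neither the Codazzi equation nor the spinorial positivity theorem invoked in \cite{dLG1}.

The overall strategy remains that of Lam, and the mass formula we arrive at is that of \cite{dLG1}; our contribution is its derivation. As in \cite{dLG1}, the last step is the Euclidean Minkowski inequality, which we quote from Guan-Li \cite{GL}. Their theorem is for star-shaped hypersurfaces, whereas \cite{dLG1} applies the inequality assuming only mean convexity. In that generality it has just been proved for $n=3$ (see \cite{LL} and \cite{FM}), and we know of no proof for $n\geq 4$. The projection settles this point as well, since it shows that the boundary of the graph is automatically star-shaped.

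\section{Preliminaries and statement of the results}\label{preli}

Here we fix the notation and state the mass formula and the Penrose inequality. We assume $n\geq 3$ throughout.

\subsection{The mass of an asymptotically hyperbolic manifold}

We identify $\Hy^n$ with $\R^n$ endowed with the metric
$$
b=|dx|^2-d\rho^2=\frac{dr^2}{\rho^2}+r^2h,\qquad r=|x|,\quad \rho=\sqrt{1+r^2},
$$
where $h$ is the round metric on $\mathbb S^{n-1}$. A dot, $D$, $\Div$ and $dV$ denote the Euclidean inner product, derivative, divergence and volume form, while $\nabla$ and $\Div_b$ refer to $b$. The two metrics agree on each sphere $S_r=\{|x|=r\}$.

Let $\Psi$ be a chart taking the end of $(M,g)$ to the end of $\Hy^n$, and put $e=\Psi_*g-b$ and $\Rg=R_g+n(n-1)$. The chart is {\em admissible} if $\rho\Rg$ is integrable and
\begin{equation}\label{decay}
|e|_b+|\nabla e|_b=O(r^{-\tau})\quad\text{for some }\tau>n/2.
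\end{equation}
For $\varphi$ in the span of $\rho,x_1,\dots,x_n$ one then sets
\begin{gather}
J(\varphi)=\varphi(\Div_be-d\tr_be)-e(\nabla\varphi,\cdot)+(\tr_be)\,d\varphi,\label{integrand}\\
\m_\Psi(\varphi)=c_n\lim_{r\to\infty}\int_{S_r}J(\varphi)(\nu_r),\qquad c_n=\frac1{2(n-1)\omega_{n-1}},\nonumber
\end{gather}
where $\nu_r=\rho\,\partial_r$. The mass satisfies $\m_{(M,g)}^2=|\m_\Psi(\rho)^2-\sum_i\m_\Psi(x_i)^2|$ and is independent of the chart \cite{CH}. One says that $\Psi$ is {\em balanced} if
\begin{equation}\label{balanced}
\m_{(M,g)}=\m_\Psi(\rho).
\end{equation}

\subsection{AH graphs: the mass formula and the Penrose inequality}

We write $\Hy^{n+1}=\R^n\times\R$, with the metric
\begin{equation}\label{ambient}
\overline b=b+\rho^2dt^2=|dx|^2-d\rho^2+\rho^2dt^2,
\end{equation}
and we let $\pi(x,t)=x$. The {\em balanced horospheres} are the hypersurfaces $t=t_0\pm\log\rho$, $t_0\in\R$.

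\begin{definition}\label{graph}
Let $\Omega\subset\R^n$ be a non-empty bounded open set with smooth boundary $\Sigma$, and let $u$ be a continuous function on $\R^n-\Omega$ which is smooth away from $\Sigma$. Suppose that its graph $(M,g)\subset\Hy^{n+1}$ is a smooth connected hypersurface, with boundary $\Gamma$ lying over $\Sigma$. We call $M$ an {\em asymptotically hyperbolic (AH) graph} if $\Psi=\pi|_M$ is admissible, and we call it {\em balanced} if $\Psi$ is.
\end{definition}

Here $e=\rho^2du\otimes du$, so the decay required of $u$ in \cite[Definition 2.2]{dLG1} implies (\ref{decay}). We allow $M$ to have vertical tangent planes along $\Gamma$. If $\Gamma$ lies in a horosphere $\Hc$, we denote by $H$ the sum of the principal curvatures of $\Gamma\subset\Hc$, with the sign for which round spheres have $H>0$.

\begin{theorem}\label{formula}
Let $M$ be an AH graph whose boundary $\Gamma$ lies in a balanced horosphere $\Hc$, and suppose that $M$ is orthogonal to $\Hc$ along $\Gamma$. Then
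\begin{equation}\label{massformula}
\m_\Psi(\rho)=c_n\int_{\R^n-\Omega}\Rg\,dV+c_n\int_\Gamma H.
\end{equation}
\end{theorem}

This is the graph case of \cite[Remark 4.1]{dLG1}. It leads to the main result of that paper.

\begin{theorem}\label{main}
Suppose in addition that $R_g\geq -n(n-1)$ and $H\geq 0$, and let $A$ be the area of $\Gamma$. Then
$$
\m_\Psi(\rho)\geq \frac12\left(\frac{A}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
$$
In particular, the Penrose inequality (\ref{penrose}) holds if $M$ is balanced.
\end{theorem}

Apart from textbook formulae, the proofs use only the following result.

\begin{proposition}[Minkowski inequality \cite{GL}]\label{mink}
Let $\Sigma\subset\R^n$ be a smooth, closed, connected, embedded hypersurface with outward unit normal $\nu$. If $x\cdot\nu>0$ and $H>0$, then
\begin{equation}\label{minkineq}
c_n\int_\Sigma H\geq\frac12\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
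\end{equation}
\end{proposition}

\section{The geometry of graphs in the hyperboloid model}\label{geo}

By (\ref{ambient}), the map
$$
z(x,t)=(x,\rho\sinh t,\rho\cosh t)
$$
is an isometry of $\Hy^{n+1}$ onto the unit hyperboloid in $\R^n\oplus\R^{1,1}$. In this picture $\pi$ is the restriction of the {\em linear} projection onto $\R^n$, which we also denote by $\pi$.

The upward unit normal of an AH graph $M$ is given in the interior by
$$
N=\frac{\rho^{-1}\partial_t-Y}{W},\qquad Y=\rho\nabla u,\quad W=\sqrt{1+|Y|_b^2},
$$
and it extends smoothly to $\Gamma$. Define
$$
\zeta=\pi(N):M\to\R^n.
$$
In the coordinate $x$, this is the vector field $\zeta=-Y/W$ on $\R^n-\overline\Omega$.

To any vector field $\xi$ on an open subset of $\R^n$ we associate
$$
Q(\xi)=(\Div\xi)\xi-D_\xi\xi.
$$
The product rule gives, for any function $f$,
\begin{equation}\label{rules}
\Div Q(\xi)=(\tr D\xi)^2-\tr\big((D\xi)^2\big),\qquad Q(f\xi)=f^2Q(\xi).
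\end{equation}
The next three propositions provide what we need to know in the interior, along the boundary and at infinity, respectively.

\begin{proposition}\label{interior}
On $\R^n-\overline\Omega$ we have $\Div Q(\zeta)=\Rg$.
\end{proposition}

\begin{proof}
Regard $N$ as a map into $\R^n\oplus\R^{1,1}$. For $v$ tangent to $M$ we have $\langle dN(v),z\rangle=-\langle N,v\rangle=0$, so $dN(v)=-Bv$, where $B$ is the shape operator of $M\subset\Hy^{n+1}$. Applying $\pi$ gives $D\zeta\circ\pi=-\pi\circ B$. At interior points $\pi$ maps the tangent space of $M$ isomorphically onto $\R^n$, so $D\zeta$ is conjugate to $-B$. The claim now follows from (\ref{rules}) and the Gauss equation $\Rg=(\tr B)^2-\tr(B^2)$.
\end{proof}

\begin{proposition}\label{boundary}
Under the hypotheses of Theorem \ref{formula}, $\pi$ maps $\Hc$ isometrically onto Euclidean space $\R^n$. Moreover, $\Sigma=\pi(\Gamma)$ is connected, and its outward Euclidean unit normal $\nu$ satisfies
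$$
\nu=\pm\zeta,\qquad x\cdot\nu\geq 0.
$$
\end{proposition}

\begin{proof}
On vectors tangent to $\Hc$ we have $\rho\,dt=\pm d\rho$, so (\ref{ambient}) restricts to $|dx|^2$. Along $\Gamma$, the unit vector $N$ is tangent to $\Hc$ and normal to $\Gamma$. Hence $\nu=\pm\zeta$, with the sign of $\Hc$, is a Euclidean unit normal of $\Sigma$, and
$$
x\cdot\nu=\pm\rho\,d\rho(N)=\rho^2dt(N)\geq 0,
$$
because $N$ points upward in the interior of $M$.

Let $K$ be the compact region bounded by a component of $\Sigma$. The outward flux of $x$ through $\partial K$ is $n|K|>0$, so $\nu$ points out of $K$. Also $0\in K$, for otherwise $x\cdot\nu=-|x|<0$ at the point of $K$ nearest to the origin. Since $M$ is connected, the regions $K$ given by different components are disjoint. Thus there is only one of them.
\end{proof}

\begin{proposition}\label{infinity}
The vector field $b$-dual to $J(\rho)$ is $\rho\,Q(Y)$. Consequently, on large spheres $S_r$,
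\begin{equation}\label{radial}
J(\rho)(\nu_r)=W^2\,Q(\zeta)\cdot\partial_r.
\end{equation}
\end{proposition}

\begin{proof}
Projecting the Gauss formula of the hyperboloid $\Hy^n$ to $\R^n$ gives $D_v\xi=\nabla_v\xi+b(v,\xi)x$, and so $\Div\xi=\Div_b\xi+b(x,\xi)$. Therefore
\begin{equation}\label{compare}
Q(\xi)=(\Div_b\xi)\xi-\nabla_\xi\xi+Z(\xi),\qquad Z(\xi)=b(x,\xi)\xi-|\xi|_b^2\,x.
\end{equation}
Since $\nabla\rho=\rho x$, we have $\nabla_vY=b(x,v)Y+\rho\nabla_v\nabla u$, and the symmetry of the Hessian of $u$ yields $\frac12\nabla|Y|_b^2=\nabla_YY-Z(Y)$. As $e=b(Y,\cdot)\otimes b(Y,\cdot)$, it follows from (\ref{integrand}) and (\ref{compare}) that $J(\rho)$ is dual to
$$
\rho\big((\Div_bY)Y+\nabla_YY-\nabla|Y|_b^2-Z(Y)\big)=\rho\,Q(Y).
$$
Finally, $b(\nu_r,\cdot)=dr/\rho$, and $Q(Y)=W^2Q(\zeta)$ by (\ref{rules}).
\end{proof}

\section{The proofs of Theorems \ref{formula} and \ref{main}}\label{proofs}

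We begin with Theorem \ref{formula}. The flux of $Q(\zeta)$ through a hypersurface is the integral of the $(n-1)$-form
$$
\iota_{Q(\zeta)}dV=\sum_{i,j}\zeta_i\,d\zeta_j\wedge\iota_{\partial_j}\iota_{\partial_i}dV,
$$
where the equality comes from $dx_k\wedge\iota_{\partial_j}\iota_{\partial_i}dV=\delta_{kj}\iota_{\partial_i}dV-\delta_{ki}\iota_{\partial_j}dV$. (Forms of this kind are classical for Euclidean hypersurfaces; see \cite{C}.) The right-hand side is smooth on $M$ up to the boundary, even where $M$ is vertical. It is even in $\zeta$, and its restriction to $\Gamma$ depends only on the values of $x$ and $\zeta$ along $\Gamma$. By Proposition \ref{boundary}, we may therefore compute the flux through $\Sigma$ with $\zeta$ replaced by any extension of $\nu$. We take the Euclidean gradient of the signed distance to $\Sigma$, for which $Q(\nu)=H\nu$ along $\Sigma$. Stokes' theorem on the part of $M$ where $|x|\leq r$, together with Proposition \ref{interior}, then gives
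\begin{equation}\label{stokes}
\int_{S_r}Q(\zeta)\cdot\partial_r=\int_{\{|x|\leq r\}-\Omega}\Rg\,dV+\int_\Gamma H
\end{equation}
for large $r$. By (\ref{decay}), we have $W^2=1+\tr_be=1+O(r^{-\tau})$ and $J(\rho)(\nu_r)=O(r^{1-\tau})$. Hence, by (\ref{radial}), the left-hand side of (\ref{stokes}) equals
$$
\int_{S_r}J(\rho)(\nu_r)+O(r^{n-2\tau}).
$$
Since $\tau>n/2$, letting $r\to\infty$ proves Theorem \ref{formula}.\hfill$\square$

\medskip

We turn to Theorem \ref{main}. In view of (\ref{balanced}), (\ref{massformula}) and Proposition \ref{boundary}, it suffices to prove (\ref{minkineq}) for the connected hypersurface $\Sigma$, on which $H\geq 0$ and $p=x\cdot\nu\geq 0$. A single perturbation makes both inequalities strict. Let $a$ be the second fundamental form of $\Sigma\subset\R^n$, fix $\delta>0$ with $\delta\max|a|^2\leq 1$, and set
$$
\Sigma_\varepsilon=\{x+\varepsilon f(x)\nu(x):x\in\Sigma\},\qquad f=\tfrac12(\delta-|x|^2).
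$$
The first variation formulae give, at $\varepsilon=0$,
\begin{align*}
\dot p&=f-x\cdot\nabla^\Sigma f=\tfrac12(\delta+|x|^2)-p^2,\\
\dot H&=-\Delta_\Sigma f-|a|^2f=n-1-Hp-|a|^2f\geq n-\tfrac32-Hp.
\end{align*}
Thus $\dot p>0$ wherever $p=0$, and $\dot H>0$ wherever $H=0$. By compactness, $p>0$ and $H>0$ on $\Sigma_\varepsilon$ for all small $\varepsilon>0$. We apply Proposition \ref{mink} to $\Sigma_\varepsilon$ and let $\varepsilon\to0$. This proves Theorem \ref{main}.\hfill$\square$

\begin{remark}
The anti-de Sitter-Schwarzschild graph of mass $m$ has $\zeta=\pm\sqrt{2m}\,r^{1-n/2}\partial_r$. It meets a balanced horosphere orthogonally along $r^{n-2}=2m$, where $|\zeta|=1$, and its exterior part attains equality in Theorem \ref{main}. Notice also that the integrability of $\rho\Rg$ serves only to make the mass finite. Indeed, $dV=\rho\,d{\rm vol}_b$, so if $\Rg\geq 0$ and integrability fails, then (\ref{stokes}) gives $\m_\Psi(\rho)=+\infty$.
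\end{remark}

\begin{remark}
The identities behind the earlier proofs can be read off from Section \ref{geo}. Propositions \ref{interior} and \ref{infinity} combine to give $\rho\Rg=\Div_b(W^{-2}J(\rho))$, which is the divergence identity of \cite{DGS}. The field integrated in \cite{dLG1} is $((\tr B)I-B)\partial_t^T$, where $\partial_t^T=\partial_t-\Theta N$ and $\Theta=\overline b(\partial_t,N)$. It projects to $\Theta\,Q(\zeta)$, and $\Theta\,dM=dV$, so its flux is the one used here. Our argument relies on the hyperboloid model, and it does not address the mass formula for other ambient spaces in \cite[Theorem 2.1]{dLG1}.
\end{remark}

\begin{remark}
If $M$ instead meets a slice $t=t_0$ orthogonally along $\Gamma$, then $\zeta$ is a $b$-unit normal of $\Sigma$. Let $\xi$ be the $b$-gradient of the signed $b$-distance to $\Sigma$. By (\ref{compare}), $b(Q(\xi),\xi)$ is the hyperbolic mean curvature $H_b$ of $\Sigma$. The boundary term in (\ref{stokes}) therefore becomes $\int_\Gamma\rho H_b$, and we recover the mass formula for minimal horizons of \cite{DGS} and \cite{dLG1}, on which \cite{dLG2} is based.
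\end{remark}

\begin{thebibliography}{dLG2}

\bibitem[Br]{Br} H. L. Bray, Proof of the Riemannian Penrose inequality using the positive mass theorem, {\em J. Differential Geom.} 59 (2001), 177--267.

\bibitem[BL]{BL} H. L. Bray and D. A. Lee, On the Riemannian Penrose inequality in dimensions less than eight, {\em Duke Math. J.} 148 (2009), 81--106.

\bibitem[C]{C} S.-S. Chern, Integral formulas for hypersurfaces in Euclidean space and their applications to uniqueness theorems, {\em J. Math. Mech.} 8 (1959), 947--955.

\bibitem[CH]{CH} P. T. Chru\'sciel and M. Herzlich, The mass of asymptotically hyperbolic Riemannian manifolds, {\em Pacific J. Math.} 212 (2003), 231--264.

\bibitem[DGS]{DGS} M. Dahl, R. Gicquaud and A. Sakovich, Penrose type inequalities for asymptotically hyperbolic graphs, arXiv:1201.3321.

\bibitem[dLG1]{dLG1} L. L. de Lima and F. Gir\~ao, Positive mass and Penrose type inequalities for asymptotically hyperbolic hypersurfaces, arXiv:1201.4991. (Our references are to the arXiv text.)

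\bibitem[dLG2]{dLG2} L. L. de Lima and F. Gir\~ao, An Alexandrov-Fenchel-type inequality in hyperbolic space with an application to a Penrose inequality, arXiv:1209.0438.

\bibitem[FM]{FM} M. Fogagnolo and L. Mazzieri, A sharp total mean curvature inequality in $\R^3$, arXiv:2612.06586.

\bibitem[GL]{GL} P. Guan and J. Li, The quermassintegral inequalities for $k$-convex starshaped domains, {\em Adv. Math.} 221 (2009), 1725--1732.

\bibitem[HI]{HI} G. Huisken and T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality, {\em J. Differential Geom.} 59 (2001), 353--437.

\bibitem[L]{L} M.-K. G. Lam, The graphs cases of the Riemannian positive mass and Penrose inequalities in all dimensions, arXiv:1010.4256.

\bibitem[LL]{LL} J. Li and X. Li, Minkowski inequality for surfaces, arXiv:2612.06212.

\bibitem[R]{R} R. C. Reilly, On the Hessian of a function and the curvatures of its graph, {\em Michigan Math. J.} 20 (1973), 373--383.

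\bibitem[Wa]{Wa} X. Wang, The mass of asymptotically hyperbolic manifolds, {\em J. Differential Geom.} 57 (2001), 273--299.

\end{thebibliography}

\end{document}
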